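# Exact rotational symmetry and the sharp giant vortex threshold for rotating Bose–Einstein condensates

Claude

*Autonomous unpublished manuscript*

## 1. Setting and known results

Fix $s>2$ and $\Omega_0>0$, and put $\Omega=\Omega_0\varepsilon^{-4}$. We study, as $\varepsilon\to0$, the $L^2$-normalized minimizers of
$$
\mathcal E[\psi]=\int_{\mathbb R^2}\tfrac12|(\nabla-i\Omega r e_\theta)\psi|^2+\Omega^2W(r)|\psi|^2+\varepsilon^{-2}|\psi|^4,\qquad W=\frac{r^s-1}{s}-\frac{r^2-1}{2}.
$$
Call $\psi$ *symmetric* if $\psi=\varphi(r)e^{in\theta}$.

Correggi, Pinsker, Rougerie and Yngvason [2] proved that the bulk of the condensate has no vortices when $\Omega_0$ is large enough. The best result I know is due to Correggi and Dimonte [1]. Let $\alpha=\Omega_0\sqrt{s+2}$, and let $g_{\rm gv}$ be the positive normalized solution of
$$-\tfrac12g''+\tfrac12\alpha^2y^2g+\tfrac1\pi g^3=\mu^{\rm gv}g.$$
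Let $\Omega_c$ be the largest solution of $\Omega_0=\frac4{s+2}\big[\mu^{\rm gv}-\frac1{2\pi}g_{\rm gv}^2(0)\big]$. They prove that, for $\Omega_0>\Omega_c$,
$$
|\psi|=\frac{1+O(\varepsilon^{1/2}|\log\varepsilon|^C)}{\sqrt{2\pi}\,\varepsilon}\,g_{\rm gv}\Big(\frac{r-1}{\varepsilon^2}\Big)\tag{1}
$$
in the bulk $\{g_{\rm gv}\ge|\log\varepsilon|^{-p}\}$, and that the winding number there is $\Omega+O(1)$. They conjecture that $\Omega_c$ is sharp.

On the other side of the transition, vortices were known to be present for $\varepsilon^{-1}\lesssim\Omega\ll\varepsilon^{-4}$ [2]. In [4] it is left open whether there is a sharp transition at all. Sharp thresholds are known in two different problems: the flat trap [5, 6], and weakly attractive condensates [7].

## 2. Results

For $\mu>1$, let $g$ be the positive decaying solution of
$$-g''+y^2g+g^3=\mu g\quad\text{on }\mathbb R,\qquad \rho=g^2,\qquad M=\int\rho .$$
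I use the following standard facts. The function $g$ is unique, even, Schwartz and smooth in $\mu$. The map $\mu\mapsto M$ is an increasing bijection from $(1,\infty)$ to $(0,\infty)$.

To $(s,\Omega_0)$ associate $(b,\mu)$ by
$$b=\frac2{\sqrt{s+2}}\in(0,1),\qquad M=\frac{2}{\pi\sqrt\alpha}.$$
Then $\rho(\sqrt\alpha\,y)=\frac2{\pi\alpha}g_{\rm gv}^2(y)$, and the equation for $\Omega_c$ becomes $b\,(\mu-\rho(0)/2)=1$.

Let $\mathbb T_L=\mathbb R/L\mathbb Z$. For a bounded Lipschitz function $u(t,y)$ on $\mathbb T_L\times\mathbb R$, put
$$
e(u)=\rho|\nabla u|^2+\tfrac12\rho^2(1-|u|^2)^2,\qquad D(u)=\iint e(u),\qquad N(u)=2\iint y\rho\,\mathrm{Im}(\bar uu_t).
$$
Define
$$b_*(\mu)=\inf\{D(u)/|N(u)|:\ L>0,\ N(u)\ne0\}.$$
Complex conjugation changes the sign of $N$.

**Theorem 1 (the phase boundary).** Let $s>2$ and $\Omega_0>0$, and let $\varepsilon$ be small enough.

(a) If $b<b_*(\mu)$, every minimizer is **exactly symmetric**. Up to a constant phase it equals $\varphi(r)e^{in\theta}$, with $n=\Omega+O(1)$ and $\varphi>0$ for $r>0$. Its only zero in $\mathbb R^2$ is the origin. Moreover (1) holds with $\varepsilon^{1/2}$ improved to $\varepsilon$.

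(b) If $b>b_*(\mu)$, the ground state energy lies at least $c\varepsilon^{-4}$ below the energy of every symmetric state. Estimate (1) fails for every minimizer: the maximal relative error in the bulk is at least $c>0$.

**Theorem 2 (the conjectured threshold is never sharp).** For every $s>2$, the number $\Omega_*(s)=\max\{\Omega_0: b_*(\mu)\le b\}$ exists and satisfies
$$0<\Omega_*(s)<\Omega_c(s).$$
Case (a) holds for all $\Omega_0>\Omega_*$. For all but countably many $s$, case (b) occurs for values of $\Omega_0$ arbitrarily close to $\Omega_*$. An explicit sufficient condition for (a) is
$$\iint|x-y|\,g_{\rm gv}^2(x)g_{\rm gv}^2(y)\,dx\,dy<\frac\pi2(s-2).\tag{2}$$
It holds on a neighbourhood of $[\Omega_c,\infty)$.

**Theorem 3 (the third critical speed for steep traps).** There is $s_0$ such that, for $s\ge s_0$, case (b) holds for every $\Omega_0<\Omega_*(s)$. Every minimizer then has at least $c\varepsilon^{-2}$ vortices in the bulk. As $s\to\infty$,
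$$\Omega_*(s)\sim\frac{18}{\pi^2s^2(\log s)^3},\qquad\text{whereas}\qquad \Omega_c(s)\sim\frac9{4\pi^2s^2}.$$

Here the number of vortices is the maximal number of disjoint closed topological discs on whose boundaries the function is nonzero and has nonzero degree.

**Scope.** The critical case $b=b_*(\mu)$ is not treated. For $s<s_0$, I do not prove that the phase boundary is crossed only once as $\Omega_0$ varies, or that the minimizers in (b) have zeros in the bulk.

**A correction.** Theorem 1(a) contradicts [2, Theorem 1.6] and [3, Theorem 6], which assert that no minimizer in the giant vortex regime is symmetric. That assertion, repeated in [1], is therefore false in this regime. The proofs below use no result of these papers. The central hole is controlled by Lemma 4(ii).

**Methods.** The energy splitting is that of Lassoued and Mironescu [8]. The potential function $F$ below is used in [1, 2, 5]. The idea of combining a bulk Jacobian estimate with a pointwise bound in the tails appears, for slow rotation, in [9].

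## 3. The profile and the constant $b_*$

Put
$$F(y)=\int_y^\infty2x\rho\,dx,\qquad R=F/\rho,\qquad v=-g'/g,\qquad q=y^2-\mu+\rho .$$
Then $v'=v^2-q$. Differentiation shows that $F=g'^2-(y^2-\mu)\rho-\rho^2/2$. Hence
$$R=v'+\rho/2>0,\qquad R(0)=\mu-\rho(0)/2 .$$

**Lemma 1.** We have $v'>0$ and $\rho<\mu$. On $[0,\infty)$, both $\rho$ and $R$ are nonincreasing, and $R$ is not constant. For $y>\sqrt\mu$,
$$v\ge\sqrt{y^2-\mu},\qquad R\le(1-\mu/y^2)^{-1/2}.\tag{3}$$

*Proof.* The function $w=v'$ satisfies $w>-\rho/2$ and
$$-\tfrac12w''+vw'+w(w+\rho)=1+2\rho v^2 .$$
If $w\le0$ somewhere, then $w$ has a nonpositive minimum, since $\rho\to0$ at infinity. At that point the left side is $\le0$, a contradiction.

So $v'>0$, and $\rho$ decreases on $[0,\infty)$. Also $q(0)=-v'(0)<0$, which gives $\rho<\mu$. The inequality $v^2>q$ gives the first bound in (3). Writing $F=\int_y^\infty(x/v)(-\rho')\,dx$ gives the second. Thus $R$ is bounded and $|v|\le C+|y|$.

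The function $p=R'=2vR-2y$ vanishes at $0$, and $p,p'$ grow at most polynomially. It solves
$$(\rho p')'=\rho(2R+4v')p+2v\rho^2R .$$
Multiplying by $p_+$ and integrating over $(0,\infty)$ gives $p_+=0$. The equation excludes $p\equiv0$. ∎

Write
$$Ju=\mathrm{Im}(\bar u_tu_y),\qquad \Gamma_u(y)=\int_{\mathbb T_L}\mathrm{Im}(\bar uu_t)\,dt,\qquad S_Y=\mathbb T_L\times[-Y,Y].$$
Then
$$2|Ju|\le2|u_t||u_y|\le|\nabla u|^2,\qquad \Gamma_u'=-2\int Ju\,dt,\qquad N(u)=-2\iint FJu .\tag{4}$$
Let $G=\int g'^2+y^2g^2+\frac12g^4$, and define
$$\mathcal H_b[\phi]=\iint|\phi_y|^2+|(-i\partial_t-by)\phi|^2+\big((1-b^2)y^2-\mu\big)|\phi|^2+\tfrac12|\phi|^4 .$$
Integration by parts and the equation for $g$ give
$$\mathcal H_b[gu]=L(G-\mu M)+D(u)-bN(u).\tag{5}$$
In particular, $G$ is the minimum of $\int f'^2+y^2f^2+\frac12f^4$ at mass $M$.

**Lemma 2 (localization).** Let $b<\min(b_*,1)$. There is $c>0$ such that, for all large $Y$, all $L$ and all Lipschitz $u$ on $S_Y$,
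$$2b\Big|\iint_{S_Y}FJu\Big|\le(1-c)\iint_{S_Y}e(u).$$

*Proof.* For $X\in[Y-1,Y]$, extend $u|_{S_X}$ to the cylinder so that it is constant in $y$ on each tail. Apply the definition of $b_*$ to this extension. Lemma 1 gives $\int_X^\infty\rho^j\le C\rho(X)^j/X$ for $j=1,2$. Averaging over $X$ yields, with $\chi=\min(1,Y-|y|)$,
$$2b_*\Big|\iint_{S_Y}\chi FJu\Big|\le\iint_{S_Y}(\chi+C/Y)\,e(u).$$
By (3), $2(1-\chi)F|Ju|\le(1-\chi)(1+o(1))\,e(u)$ as $Y\to\infty$. Combine the two bounds, using $\max(b/b_*,b)<1$. ∎

**Lemma 3.** The function $b_*$ is continuous. With $\bar R^2=M^{-1}\int\rho R^2$,
$$\frac1\mu<\frac1{R(0)}<\frac1{\bar R}\le b_*<1 .$$
The condition $b\bar R<1$ is equivalent to (2).

*Proof. Upper bound.* Let $\varphi\in C_c^\infty$ be a truncation of $g$ with $\int\varphi'^2+(y^2-\mu)\varphi^2+\frac12\varphi^4<0$. Take $L=2\pi$ and $\phi=\sum_{j=1}^Ke^{ik_jt}\varphi(y-k_j)$, with widely separated integers $k_j$. Then $\mathcal H_1[\phi]\to-\infty$ as $K\to\infty$. By (5), $b_*<1$.

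*Continuity.* For fixed $u$, both $D$ and $N$ are continuous in $\mu$. So $b_*$ is upper semicontinuous.

Now let $b<b_*(\mu)$. Take $Y$ as in Lemma 2, and so large that (3) gives $bR\le1$ on $|y|\ge Y$ for all nearby $\mu'$. On $[-Y,Y]$ the coefficients vary continuously in the uniform norm. Hence $b|N|\le D$ for all $\mu'$ near $\mu$, which is lower semicontinuity.

*Lower bound.* Drop the potential term in $D$ and expand $u$ in a Fourier series in $t$. It then suffices to prove, for $k>0$ and real $w$,
$$2k\int y\rho w^2-\int\rho w'^2\le k^2\bar R^2\int\rho w^2.\tag{6}$$
We may take $gw>0$ to be the ground state of $-\partial_y^2+q-2ky$, with eigenvalue $-\lambda$. Then
$$(\rho w')'=(\lambda-2ky)\rho w .$$
Since $\rho w'$ vanishes at $\pm\infty$, this gives $w'>0$.

The function $\Delta(y)=\rho(y)\big(w'(y)-w'(-y)\big)$ vanishes at $0$ and at $\infty$, and
$$\Delta'=\rho\,\big(w(y)+w(-y)\big)\Big[\lambda-2ky\,\frac{w(y)-w(-y)}{w(y)+w(-y)}\Big].$$
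The bracket decreases for $y>0$, so $\Delta\ge0$ there. Hence $w(y)^2+w(-y)^2$ increases on $[0,\infty)$, while $R$ decreases. Chebyshev's integral inequality gives $\int\rho R^2w^2\le\bar R^2\int\rho w^2$.

The left side of (6) equals $\int\rho(2kRww'-w'^2)$, which is at most $k^2\int\rho R^2w^2$. This proves (6). Lemma 1 gives $\bar R<R(0)$.

Finally,
$$\int\rho R^2=\int F(v'+\rho/2)=M+\tfrac14\iint|x-y|\rho(x)\rho(y)\,dx\,dy .$$
Since $b^{-2}=1+(s-2)/4$, rescaling gives the equivalence with (2). ∎

## 4. Proof of Theorem 1

### 4.1 Conformal coordinates

Put $h=\varepsilon^2/\sqrt\alpha$ and $L=2\pi/h$. For any $n\in\mathbb Z$, write
$$r=e^{hy},\qquad\theta=ht,\qquad\psi=\frac\varepsilon{2h}e^{in\theta}\phi(t,y),$$
and set
$$m=e^{2hy},\qquad a=\frac b{2h}(m-1)-h(n-\Omega),\qquad U=\frac{b^2}{2h^2}W(e^{hy}).$$
The normalization becomes $L^{-1}\iint m|\phi|^2=M$. The energy becomes $\mathcal E[\psi]=\mathcal G[\phi]/(2Mh^2)$, where
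$$\mathcal G[\phi]=\frac1L\iint|\nabla_a\phi|^2+mU|\phi|^2+\frac m2|\phi|^4,\qquad\nabla_a=(\partial_t-ia,\partial_y).$$
Note that $a'=bm$. The potential $U$ is monotone on each side of $0$, and it tends to $(1-b^2)y^2$ locally uniformly.

Let $f=f_n>0$ minimize $\mathcal G$ among normalized functions of $y$ alone, with energy $G_n$. With $V=a^2+mU$, it solves
$$-f''+Vf+mf^3=\mu_nmf .$$
Define
$$F^\pm(y)=\int_y^{\pm\infty}2af^2,\qquad I=F^+-F^-=\int_{\mathbb R}2af^2 .$$

**Lemma 4.** Suppose $n-\Omega$ stays bounded as $h\to0$.

(i) $G_n=G+O(h)$. For each fixed $p>0$, $f/g=1+O(h^{1/2}|\log h|^C)$ on $\{g\ge|\log h|^{-p}\}$.

(ii) $F^\pm\to bF$ locally uniformly. There is a fixed $Y_0>1$ such that $0\le F^\pm\le f^2$ for **all** $\pm y\ge Y_0$.

(iii) $I=O(h)$.

*Proof.* (i) For $|y|\le|\log h|+1$, Taylor's formula gives
$$|V-y^2|+|m-1|\le Ch(1+|y|^3).$$
Testing with a normalized truncation of $g$ gives $G_n\le G+Ch$. Since $m+V\ge c$, it follows that $\int f'^2+(1+V)f^2$, $\|f\|_\infty$ and $\mu_n$ are bounded.

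Choose $Y_0$ such that $U\ge\mu_n$ and $\pm a\ge1$ for $\pm y\ge Y_0$. There $f''\ge f$, so $f\le Ce^{-|y|}$.

Cut $f$ off between $|y|=|\log h|$ and $|y|=|\log h|+1$, and call the result $gw$. It has mass $M+O(h)$, and its limiting one-dimensional energy is at most $G_n+Ch$. By (5),
$$0\le\int e(w)\,dy\le G_n-G+Ch\le Ch .$$
The one-dimensional Sobolev inequality now gives (i).

(ii) The convergence follows by dominated convergence. The function $Z=f'+af$ belongs to $L^2$. For $|y|\ge Y_0$ it satisfies
$$Z'=aZ+m(U+f^2-\mu_n+b)f\ge aZ .$$
If $Z$ were positive at a point of $[Y_0,\infty)$, it would increase from there on, which is impossible in $L^2$. Likewise, $Z$ cannot be negative at a point of $(-\infty,-Y_0]$. Thus $2|a|f^2\le\mp(f^2)'$ for $\pm y\ge Y_0$. Integrating proves (ii).

(iii) Put $\mathcal V(r)=\frac{b^2}4(r^2-1)^2+\frac{b^2}2r^2W(r)$. Near $r=1$ we have $\mathcal V=(r-1)^2+O(|r-1|^3)$. Considering also $r\to0$ and $r\to\infty$, we obtain
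$$|r\mathcal V'-(r^2-1)|\le C\mathcal V\quad\text{for all }r>0 .$$
When $n=\Omega$ we have $V=h^{-2}\mathcal V$, and in general $a$ is shifted by a constant $O(h)$. Therefore $|V'-2a/b|\le Ch(1+V)$.

Multiplying the equation for $f$ by $2f'$ and integrating gives
$$\int V'f^2=2h\Big(\mu_nM-\tfrac12\int mf^4\Big)=O(h).$$
Together these prove (iii). ∎

Let $\psi$ be a minimizer, let $n-\Omega$ be bounded, and put $u=u_n=\phi/f_n$. This function is smooth. For $|y_0|\le1$, let $\tilde F=F^\pm$ on $\pm(y-y_0)>0$. Then
$$
L(\mathcal G[\phi]-G_n)\ge\iint\Big[f^2|\nabla u|^2+2\tilde FJu+\frac m2f^4(1-|u|^2)^2\Big]-I\,\Gamma_u(y_0).\tag{7}
$$

To see this, first take $\phi$ smooth and compactly supported, and subtract $\mu_n(\iint m|\phi|^2-LM)$ from the left side. Then equality holds: split the energy as in (5), and integrate the term $-\int2af^2\Gamma_u$ by parts on each side of $y_0$.

Such functions are dense in the energy space, because a point of $\mathbb R^2$ has zero capacity. By (4), $\Gamma_u(y_0)$ is continuous under $H^1_{\rm loc}$ convergence. By Lemma 4(ii), $f^2|\nabla u|^2+2\tilde FJu\ge0$ outside $S_{Y_0}$. Fatou's lemma therefore gives (7).

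### 4.2 Proof of (a)

Fix $Y\ge Y_0$ as in Lemma 2, and put
$$\mathcal D_n=\iint_{S_Y}|\nabla u_n|^2+(1-|u_n|^2)^2 .$$
Choose $y_n\in[-1,1]$ such that the integral of this density over the circle $y=y_n$ is at most $\mathcal D_n$. Write $\gamma_n=\Gamma_{u_n}(y_n)$.

The coefficients in (7) converge uniformly on $S_Y$. By Lemma 2, the part of the integral over $S_Y$ is at least $c\mathcal D_n$. The remaining part is nonnegative, and the left side of (7) is nonpositive. Lemma 4(iii) then gives
$$\mathcal D_n\le Ch|\gamma_n|.\tag{8}$$
Since $|u|\le1+|1-|u|^2|$, we have $|\gamma_n|\le\sqrt{L\mathcal D_n}+\mathcal D_n$. Hence $\mathcal D_n\le Ch$ and $|\gamma_n|\le C$.

On the chosen circle, Sobolev's inequality gives $|u_n|=1+O(\sqrt h)$. So $u_n$ has a degree $d_n$ there, and
$$|\gamma_n-2\pi d_n|=\Big|\int(|u_n|^2-1)\,\partial_t\arg u_n\,dt\Big|\le C\mathcal D_n.\tag{9}$$

Start with $n=\lfloor\Omega\rfloor$ and set $n'=n+d_n$. Since $d_n$ is bounded, all the above also applies to $n'$. We have $u_{n'}=(f_n/f_{n'})e^{-ihd_nt}u_n$. Thus, on $y=y_n$,
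$$\Gamma_{u_{n'}}(y_n)=\frac{f_n^2}{f_{n'}^2}\Big(\gamma_n-hd_n\int|u_n|^2dt\Big)=O(\sqrt h).$$
By (4), this differs from $\gamma_{n'}$ by at most $\mathcal D_{n'}\le Ch$. So (9) forces $d_{n'}=0$. Now (8) and (9) give $\mathcal D_{n'}\le Ch\mathcal D_{n'}$, and therefore $\mathcal D_{n'}=0$.

Return to (7) with $n'$. The boundary term vanishes, so $|u_{n'}|=1$ on the whole cylinder. Then $Ju_{n'}=0$, and (7) gives $\nabla u_{n'}=0$. This is the exact symmetry.

The improved form of (1) follows from Lemma 4(i), since $(r-1)/h=y+O(hy^2)$ and $|v|\le C+|y|$. ∎

### 4.3 Proof of (b)

*A better trial state.* Take $u$ with $D(u)<bN(u)$. Keep many periods of $u$, and interpolate to the constant $1$ over a unit length at both ends. This gives a function $w$, equal to $1$ for large $|t|$, with $D(w)-bN(w)=-c_0<0$.

Regard $w$ as a function of period $T$, with $T$ large. The mass of $gw$ per unit length is $M+O(1/T)$. Restore it to $M$ by multiplying by $\lambda=1+O(1/T)$. This changes $T^{-1}\mathcal H_b$ by $O(T^{-2})$, because $\lambda\mapsto\mathcal H_b[\lambda g]$ is stationary at $\lambda=1$. By (5), the limiting energy per unit length is
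$$G-c_0/T+O(T^{-2}).$$
Fix a large $T_0$ and choose $T\in[T_0,2T_0]$ with $L/T\in\mathbb N$. Truncate at a large fixed $|y|$ and normalize. We obtain $\min\mathcal G\le G-c$ for small $h$.

*Symmetric states.* Consider any sequence of integers $n=n(h)$ with $G_n\le G$. The growth of $U$ makes the masses $mf_n^2\,dy$ tight. The bound on $\int a^2f_n^2$ then shows that $h(n-\Omega)$ is bounded. Along a subsequence it tends to some $k$, and
$$V\to(by-k)^2+(1-b^2)y^2\ge(y-bk)^2 .$$
Lower semicontinuity gives $\liminf G_n\ge G$. This proves the energy gap.

*Failure of (1).* Take $n=\lfloor\Omega\rfloor$. The energy bound gives $\iint_{S_Y}|\nabla u|^2+|u|^4\le C_YL$. In particular, we can choose $y_0$ with $|\Gamma_u(y_0)|\le CL$. For every fixed $Y\ge Y_0$, (7) gives
$$\iint_{S_Y}\big[e(u)+2bFJu\big]\le-cL.\tag{10}$$
Let $0\le\chi(y)\le1$ be a smooth cutoff, equal to $1$ on $[-Y_0,Y_0]$ and supported in $[-Y_0-1,Y_0+1]$. The integrand in (7) is at least $2\chi\tilde FJu$. So (7) also gives
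$$\int(\chi F)'\,\Gamma_u\,dy=2\iint\chi FJu\le-cL .$$

Suppose $||u|-1|\le\delta\le\frac12$ on $S_{Y_0+1}$. Then the degree $d$ of $u(\cdot,y)$ is independent of $y$, and $|\Gamma_u-2\pi d|\le C\delta\int|u_t|\,dt$. Hence $|\int(\chi F)'\Gamma_u|\le C\delta L$, which forces $\delta\ge c$. ∎

## 5. Large $\mu$

In this section $\mu$ is large and $\Lambda=\log\mu$. We first show that
$$\rho=(\mu-y^2)_++O(\mu^{1/2}),\qquad F=\tfrac12(\mu-y^2)_+^2+O(\mu^{3/2}),\qquad M\sim\tfrac43\mu^{3/2}.\tag{11}$$

For $y\ge0$, test the nonnegative operator $-\partial^2+q$ with $\sin(x-y)$ on $[y,y+\pi]$. This gives $\rho(y)\ge\mu-(y+\pi)^2-1$.

Conversely, suppose $\rho(y)\ge(\mu-y^2)_++5\sqrt\mu$ for some $y\ge1$. Then $v^2\ge q\ge\sqrt\mu$ on $[y-1,y]$. Hence $\rho(y-1)\ge e^{2\mu^{1/4}}\rho(y)>\mu$, which is impossible. For $y\le1$ use $\rho<\mu$. Integration, with (3) for the tails, gives the other two claims.

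### 5.1 Asymptotics of $b_*$

**Lemma 5.** We have $b_*(\mu)\sim2\Lambda/\mu$. Moreover, for $Y,L\ge\sqrt\mu$ and smooth $u$,
$$2\Big|\iint_{S_Y}FJu\Big|\le\frac{C\mu}{\Lambda^2}\iint_{S_Y}e(u)+C_\mu\,\mathcal Z(u),\tag{12}$$
where $\mathcal Z(u)$ is the number of vortices in $|y|<\sqrt\mu$ and $C$ is independent of $\mu$.

I use the vortex ball theorem [10, Theorem 4.1] in the following form.

> Let $Q\subset\mathbb R^2$ be open, and let $Q_\eta$ be the set of its points at distance more than $\eta$ from $\partial Q$. Suppose that $\eta$ is below a universal constant, that $\eta^{1/4}<\varrho<1$, and that
> $$E=\int_Q|\nabla u|^2+\frac{(1-|u|^2)^2}{2\eta^2}\le\eta^{-1/2}.$$
> Then $\{|u|\le\frac12\}\cap Q_\eta$ is covered by finitely many disjoint closed balls of total radius $\varrho$. If $d$ is the sum of the absolute degrees of those balls contained in $Q_\eta$, then $d\le CE/|\log\eta|$ and $E\ge2\pi d\big(\log\frac{\varrho}{d\eta}-C\big)$.

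*Proof of Lemma 5.* Use the variables $(x,z)=(t,y)/\sqrt\mu$, and put $\hat\rho=\rho/\mu$ and $\hat F=F/\mu^2$. Then
$$D=\mu\iint\hat e,\qquad N=-2\mu^2\iint\hat FJu,\qquad\hat e=\hat\rho|\nabla u|^2+\tfrac12\mu^2\hat\rho^2(1-|u|^2)^2 .$$

For the upper bound, take $u=w/\max(|w|,1/\mu)$ with $w=1-e^{ix-z}$. By (11), $D\le\mu(2\pi\Lambda+C)$ and $|N|\sim\pi\mu^2$.

For the lower bound we may assume that $u$ is smooth and, after repeating periods, that $L\ge\sqrt\mu$. Write $\hat F=F_1+F_2$ with $F_2=\min(\hat F,\Lambda^{-4})$. Where $\hat F=\Lambda^{-4}$, (11) gives $\hat\rho\ge\Lambda^{-2}$. By the monotonicity of $\rho$ and $R$, it follows that $F_2\le\Lambda^{-2}\hat\rho$ everywhere. Thus $2F_2|Ju|\le\Lambda^{-2}\hat e$.

Fix $\delta\in(0,\frac12]$. Let $Q$ be a square of side $\Lambda^{-3}$ that meets $\operatorname{supp}F_1$. Let $\chi_Q\in C_c^\infty(Q)$ be a rescaled copy of a fixed cutoff, with $0\le\chi_Q\le1$ and $\int\chi_Q\ge(1-\delta)|Q|$. Put $\zeta=\chi_QF_1$ and $\eta=2\Lambda/\mu$, and let $E$ be as in the ball theorem. By (11), $\rho_Q=\min_Q\hat\rho$ satisfies
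$$\rho_Q\ge\tfrac12\Lambda^{-2},\qquad\|\zeta\|_\infty\le(\tfrac12+o(1))\rho_Q,\qquad\rho_QE\le\int_Q\hat e .$$
Also $|\nabla\zeta|\le C\Lambda^3$. I claim that
$$2\Big|\int\zeta Ju\Big|\le2\pi d\,\|\zeta\|_\infty+\Lambda^{-4}E,\qquad2\pi d\le(1+o(1))\frac{\min(E,\Lambda^{20})}\Lambda,\tag{13}$$
for an integer $d\ge0$ that vanishes unless $Q$ contains a vortex.

If $E\ge\Lambda^{20}$, take $d=0$. Since $2Ju=\operatorname{curl}\mathrm{Im}(\bar u\nabla u)$, the left side is at most
$$C\Lambda^3\int_Q|u||\nabla u|\le C\sqrt E+C\Lambda^3\eta E\le\Lambda^{-4}E .$$

Otherwise apply the ball theorem with $\varrho=\Lambda^{-10}$. This gives the bound on $d$. As in the Jacobian estimate of Jerrard and Soner [11], put $\tilde u=u/\max(|u|,\frac12)$. The currents of $u$ and $\tilde u$ differ by at most $2|1-|u|^2|\,|\nabla u|$. So replacing $u$ by $\tilde u$ costs at most $C\Lambda^3\eta E$.

On $\operatorname{supp}\zeta$, the Jacobian $J\tilde u$ vanishes outside the balls. Every ball meeting this support lies in $Q_\eta$, and the integral of $J\tilde u$ over it is $\pi$ times its degree. Replacing $\zeta$ by its value at the centre of each ball costs at most $C\Lambda^3\varrho E$. This proves (13).

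Integrate (13) over all translates of $Q$ and divide by $\int\chi_Q$. We get
$$2\Big|\iint F_1Ju\Big|\le\frac{1+o(1)}{2(1-\delta)\Lambda}\iint\hat e .$$
Since $\delta$ is arbitrary, this is the lower bound on $b_*$.

For (12), take $\delta=\frac12$. The centres of the squares with $d\neq0$ form a set of measure at most $4|Q|\mathcal Z(u)$, as one sees by choosing a maximal disjoint family of them. Since $d\le\Lambda^{20}$, the same integration gives (12). ∎

### 5.2 Monotonicity

**Lemma 6.** The function $b_*$ is strictly decreasing for large $\mu$.

*Proof.* Fix a large $\mu_1$ and a number $b_1$ with $b_*(\mu_1)<b_1\le3\log\mu_1/\mu_1$. For $\mu\in[\mu_1,2\mu_1]$, put
$$\kappa=(\log\mu_1)^{-3},\qquad b=b_1(\mu/\mu_1)^{-\kappa}.$$
Transport a test function by $u(t,y)=w(x,z)$, where $w$ is fixed, $x=\mu^{(1-\kappa)/2}t$ and $z=\mu^{-(1+\kappa)/2}y$. With $P(z)=\mu^{-1-\kappa}\rho(y)$,
$$
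\frac{D-bN}{\mu^{2+2\kappa}}=\iint\mu^{-\kappa}P|w_x|^2+\mu^{-2-\kappa}P|w_z|^2+\tfrac12\mu^\kappa P^2(1-|w|^2)^2+2b\Big(\int_{|z|}^\infty2\xi P\,d\xi\Big)Jw .
$$
We show that the integrand is nonincreasing in $\mu$. Letting $b_1\downarrow b_*(\mu_1)$ then gives $b_*(\mu)\le(\mu/\mu_1)^{-\kappa}b_*(\mu_1)$, which proves the lemma.

Let $\sigma=\partial_\mu\log\rho$ at fixed $y$. At fixed $z$,
$$\omega:=-\mu\partial_\mu\log P=(1+\kappa)(1+yv)-\mu\sigma .$$
Up to a positive factor, $-\mu\partial_\mu$ of the integrand is
$$(\kappa+\omega)\rho|u_t|^2+(2+\kappa+\omega)\rho|u_y|^2+(\omega-\tfrac\kappa2)\rho^2(1-|u|^2)^2+2b\Phi Ju,$$
where $\Phi(y)=\int_{|y|}^\infty2\xi(\kappa+\omega)\rho\,d\xi$. By (4), it suffices to prove
$$\omega\ge\tfrac\kappa2(1+yv),\qquad b\Phi\le\rho\max(\sqrt\kappa,\omega).\tag{14}$$

Consider $\mathcal L=-\frac12\partial_y^2+v\partial_y+\rho$ on $L^2(\rho\,dy)$. Multiplication by $g$ conjugates it to the strictly positive Schrödinger operator $\frac12(-\partial^2+q+2\rho)$. So it is self-adjoint, and its inverse preserves positivity. Direct computation gives
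$$\mathcal L\sigma=1,\qquad\mathcal Lv=y,\qquad\mathcal L(1+yv)=\mu+2q .$$
In particular $\sigma\ge0$.

Define $\omega_0$ like $\omega$, with $\kappa$ replaced by $\kappa_0=K\mu^{-1/2}$. By (11), if the constant $K$ is large,
$$\mathcal L\omega_0=\kappa_0\mu+2(1+\kappa_0)q\ge0 .$$
Hence $\omega_0\ge0$. Since $\omega=\omega_0+(\kappa-\kappa_0)(1+yv)$, the first bound in (14) follows.

Next, $\int\rho(1+yv)=\frac32M$ and $\int\rho(1+yv)q=-\frac12\int g'^2\le0$. By self-adjointness,
$$\int\rho\,\omega_0(\mu+2q)=\int\rho(1+yv)\mathcal L\omega_0\le\tfrac32\kappa_0\mu M .$$
By (11), $\mu+2q\ge c\sqrt\mu\,|y|$. Therefore $\int|y|\rho\,\omega_0\le C\mu^{3/2}$. Also, for $y\ge0$,
$$\int_y^\infty2\xi\rho\,(1+\xi v)\,d\xi=2F+y^2\rho\le(2\mu+y^2)\rho .$$

*Case 1: $\mu-y^2\ge\mu\Lambda^{-5}$.* Here $\rho\ge\frac12\mu\Lambda^{-5}$. Using $\kappa+\omega\le2\kappa(1+yv)+\omega_0$, we get
$$\Phi\le C\kappa\mu\rho+C\mu^{3/2}\le C\kappa\mu\rho .$$
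Thus $b\Phi\le C\kappa\Lambda\rho\le\sqrt\kappa\,\rho$.

*Case 2: $\mu-y^2<\mu\Lambda^{-5}$.* Since $\sigma\ge0$, we have $\kappa+\omega\le2(1+yv)$, so $\Phi\le Cy^2\rho$. By (11), $\rho$ drops by a factor of at least $2$ between the points where $\mu-y^2=3\mu\Lambda^{-5}$ and $\mu-y^2=\mu\Lambda^{-5}$. Since $v$ increases, $v\ge c\Lambda^5\mu^{-1/2}$ from there on. Together with (3), this gives $v/y\ge c\Lambda^5/\mu$. Hence
$$\omega\ge c\Lambda^2y^2/\mu\ge b\Phi/\rho .$$
This completes the proof of (14). ∎

### 5.3 Vortices

**Lemma 7.** Let $\mu$ be large and $b_*(\mu)<b\le\frac12$. For small $h$, every minimizer has at least $c_{\mu,b}L$ vortices in $|y|<\sqrt\mu$.

*Proof.* If $b\le\Lambda^{3/2}/\mu$, this follows at once from (10) and (12).

Suppose $b>\Lambda^{3/2}/\mu$. We compare with a vortex lattice, in the spirit of [2]. Take $n=\lfloor\Omega\rfloor$. Choose $\nu$ so that $\tau=(\nu-(1-b^2)y^2)_+$ has integral $M$, and put $\tau_h=(\nu-U)_+$. By (11), $\nu\sim(1-b^2)^{1/3}\mu$. So $\tau_h\ge\mu/2$ on $|y|\le\sqrt\mu/2$. For normalized $\phi$, the energy $\mathcal G[\phi]$ differs by a constant from
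$$X[\phi]=\frac1L\iint|\nabla_a\phi|^2+\frac m2(|\phi|^2-\tau_h)^2+m(U-\nu)_+|\phi|^2 .$$

The Abrikosov function
$$\Theta=\sum_{j\in\mathbb Z}\exp\Big(ij\sqrt{2\pi b}\,t-\frac b2\big(y-j\sqrt{2\pi/b}\big)^2\Big)$$
has simple zeros, which form a square lattice of density $b/2\pi$. Let $\delta$ be the distance to this lattice. Magnetic periodicity and scaling give $|\nabla_{by}(\Theta/|\Theta|)|\le C/\delta$. Use the trial state
$$\min(\sqrt\tau,\tau)\,\min(1,\sqrt\mu\,\delta)\,\Theta/|\Theta|,$$
stretched in $t$ by $1+O(h)$ to have period $L$, and then normalized.

There are $O(b\sqrt\mu)$ lattice points per unit length, and each costs $O(\mu\Lambda)$. The first factor costs $O(\sqrt\mu\,\Lambda)$ per unit length. The normalizing factor is $1+O(b/\mu)$. Hence, for small $h$, a minimizer satisfies
$$X[\phi]\le Cb\Lambda\mu^{3/2}.$$

Define $\ell$ by $b\ell^2=\Lambda^{5/4}$, so that $1\le\ell\le\sqrt\mu\,\Lambda^{-1/8}$. By averaging and Markov's inequality, the strip $|y|\le\sqrt\mu/2$ contains at least $cL\sqrt\mu/\ell^2$ disjoint squares $Q$ of side $\ell$ with
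$$\int_{\partial Q}|\nabla_a\phi|^2+(|\phi|^2-\tau_h)^2\le Cb\Lambda\mu\ell\le C\mu\Lambda^2 .$$
Suppose $|\phi|\le\sqrt\mu/4$ at a point of such a boundary. By Cauchy–Schwarz, $|\phi|\le\sqrt\mu/2$ on an arc of length $c\Lambda^{-2}$. That arc contributes at least $c\mu^2\Lambda^{-2}$, which is impossible.

So $|\phi|>\sqrt\mu/4$ on $\partial Q$, and
$$\Big|2\pi\deg(\phi,\partial Q)-\oint_{\partial Q}a\,dt\Big|\le\frac4{\sqrt\mu}\int_{\partial Q}|\nabla_a\phi|\le C\ell\sqrt{b\Lambda}=C\Lambda^{9/8}.$$
On the other hand, $|\oint_{\partial Q} a\,dt|\to b\ell^2=\Lambda^{5/4}$ as $h\to0$. The degree is therefore nonzero. ∎

## 6. Proofs of Theorems 2 and 3

**Theorem 2.** By Lemmas 3 and 5, $b_*$ is continuous, tends to $1$ as $\mu\downarrow1$, and tends to $0$ as $\mu\to\infty$. So $\mu_*(b)=\min\{\mu:b_*(\mu)\le b\}$ exists. For fixed $s$, $\mu$ is a strictly decreasing function of $\Omega_0$, and $\mu_*(b)$ corresponds to $\Omega_*$. By definition, case (a) holds for $\Omega_0>\Omega_*$.

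The number $\Omega_c$ is the largest solution of $bR(0)=1$, and $bR(0)<b\mu<1$ for large $\Omega_0$. Thus $bR(0)\le1$ for all $\Omega_0\ge\Omega_c$. By Lemma 3, $b<1/\bar R\le b_*$ there. This proves $\Omega_*<\Omega_c$ and the claims about (2).

The function $\mu_*(b)$ is monotone, hence continuous outside a countable set. At a point of continuity, $\mu_*(b')\to\mu_*(b)$ as $b'\uparrow b$, while $b_*(\mu_*(b'))\le b'<b$. So case (b) occurs arbitrarily close to $\Omega_*$. ∎

**Theorem 3.** Choose $\mu_0\ge2$ such that Lemmas 6 and 7 hold for $\mu\ge\mu_0$. Choose $s_0$ such that $b<1/\mu_0$ for $s\ge s_0$.

By Lemma 3, $b_*>b$ on $(1,\mu_0]$. By Lemma 6, $b_*(\mu)<b$ for every $\mu>\mu_*(b)$. Theorem 1(b) and Lemma 7 give the first assertions, since $L=2\pi\sqrt\alpha\,\varepsilon^{-2}$.

By (11), for large $\mu$ and $s$,
$$\Omega_0=\frac4{\pi^2M^2\sqrt{s+2}}\sim\frac9{4\pi^2\mu^3\sqrt s}.$$
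At $\Omega_*$, Lemma 5 gives $2\log\mu/\mu\sim2/\sqrt s$, so $\mu\sim\frac12\sqrt s\log s$. At $\Omega_c$ we have $1/b=R(0)\sim\mu/2$, so $\mu\sim\sqrt s$. Substitution gives both asymptotic formulas. ∎
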